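# When can a symmetry of a differential-difference system move the lattice sites differently?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Hydon proved that a point field $\xi^i\partial_{x^i}+\phi^\alpha\partial_{u^\alpha}$ preserves the differential-difference prolongation structure exactly when $\xi$ is independent of $u$ and of the lattice site $n$. They left open when a field that is only required to preserve the *equation* can have $\xi$ depending on $n$. We treat this question for any order and any numbers of continuous and discrete variables. For nondegenerate scalar equations, and for a large class of systems, such dependence occurs only if the equation is partitioned. For variational symmetries of any Lagrangian, it occurs only between uncoupled sites. For general analytic systems in solved form, it can occur between coupled sites only if there are local integrals in a direction $\xi_{s'}-\xi_s$. A non-partitioned Lagrangian lattice shows that this last possibility is real.

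## 1. Introduction

Consider differential-difference equations for functions $u_n(x)\in\mathbb R^q$, with $x\in\mathbb R^p$ and $n\in\mathbb Z^m$. A *point field* is a family
$$v_n=\xi_n^i(x,u_n)\,\partial_{x^i}+\phi_n^\alpha(x,u_n)\,\partial_{u_n^\alpha}.$$
Call it *synchronous* if $\xi_n=\xi(x)$ is independent of $n$ and $u$.

### Previous results

Peng and Hydon [PH, Prop. 2.2] proved that a point field preserves their prolongation structure if and only if it is synchronous. For *partitioned* equations, which live on a proper sublattice, they use a reduced structure. It is preserved if and only if $\xi$ is independent of $u$ and periodic in $n$ [PH, Prop. 2.6]. In both results, preservation of the structure is part of the definition of a symmetry. It is not deduced from the equation. Later work such as [WH] also starts from projectable actions.

Levi, Winternitz and Yamilov [LWY] require only that the equation be preserved. They deduce synchrony for three scalar nearest-neighbour classes [LWY, Thms. 3.1, 3.3, 3.4]:
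$$\dot u_n=f_n(t,u_{n-1},u_n,u_{n+1}),\qquad \ddot u_n=f_n(t,\dot u_n,u_{n-1},u_n,u_{n+1}),$$
$$u_{n,xy}=f_n(x,y,u_{n,x},u_{n,y},u_{n-1},u_n,u_{n+1}).$$
For scalar equations $\dot u_n=f_n(t,u_{n+a},\dots,u_{n+b})$ they prove that $\xi$ is independent of $u$ and periodic under an extreme shift that actually occurs [LWY, Thm. 3.2].

These are the strongest general results I know. Discussing them in their conclusions, Peng and Hydon say of the dependence of $\xi$ on $n$ that "the circumstances in which this dependence can occur are unknown".

### What is new

We drop the assumption of structure preservation and place no bound on $p$, $m$, the order or the stencil.

* **Theorem A** derives the conclusions of [PH, Props. 2.2, 2.6] from the equation alone, and identifies the exact period group. It covers all nondegenerate scalar equations, including implicit ones, and many systems.
* **Theorem B** treats all analytic systems in solved form. Coupled sites can have different $\xi$ only in the presence of local integrals.
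* **Theorem C** is a one-sided criterion for systems. It contains the four theorems of [LWY] and sharpens their Theorem 3.2.
* **Theorem D** settles the question for the variational symmetries in Noether's theorems, without a rank hypothesis.

Section 7 gives a non-partitioned system with point symmetries in which $\xi$ depends arbitrarily on $n$ and also depends on $u$.

## 2. Statements

### Conventions

The jet coordinates are $x^i$ and $u^\alpha_{s,J}$, where $s\in\mathbb Z^m$ is a *site* and $J$ is a multi-index of derivatives. Every function is smooth and depends on finitely many coordinates. The total derivatives are $D_i$, and $\zeta\cdot D$ means $\sum_i\zeta^iD_i$.

A point field has characteristic $Q_s^\alpha=\phi_s^\alpha-\sum_i\xi_s^i u^\alpha_{s,1_i}$ and evolutionary representative
$$X=\sum_{s,\alpha,J}(D_JQ_s^\alpha)\,\frac{\partial}{\partial u^\alpha_{s,J}},$$
which commutes with each $D_i$. For $q=1$ we also allow *contact fields*. For these, $Q_s(x,u_s,\nabla u_s)$ is arbitrary and $\xi_s^i:=-\partial Q_s/\partial u_{s,1_i}$. In both cases the Fréchet derivative of $Q_s$ has the form
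$$\ell_s=-(\xi_s\cdot D)\,\mathrm{Id}+(\text{a matrix of functions}),\tag{1}$$
and its coefficients involve only $x$ and the site $s$.

The field is a **symmetry** of a system if, for each equation $A=0$, the function $XA$ vanishes on the common zero set of finitely many equations of the system and their total derivatives. This is the usual linearized symmetry condition [LWY, §2.3].

A **formal solution** is a point $\theta$ of the infinite jet space at which all equations and all their total derivatives vanish.

### Nondegenerate equations

Fix a translation-invariant total order on $\mathbb Z^m$, for example the lexicographic order. Let $S\subset\mathbb Z^m$ be finite with $|S|\ge2$, least element $K_-$ and greatest element $K_+$. Let $\Lambda$ be the subgroup generated by the differences of elements of $S$. Consider a system
$$A_n^a=0\qquad(n\in\mathbb Z^m,\ 1\le a\le r),\tag{2}$$
where $A_n$ involves only the sites in $n+S$. Explicit dependence on $x$ and $n$ is allowed. A formal solution $\theta$ is **nondegenerate** if the following hold for every $n$.

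* **(N1)** For each $s\in n+S$, some $\partial A_n^a/\partial u^\alpha_{s,J}$ is nonzero at $\theta$.
* **(N2)** For each of the two sites $s=n+K_\pm$, the rows of the matrix $\big(\partial(D_JA_n^a)/\partial u^\alpha_{s,J'}\big)(\theta)$, indexed by $(a,J)$, are linearly independent.

Here is a simple test for (N2). Let $A_n$ have order $h\geq 0$ at the site $s$, with principal symbol
$$\sigma(\eta)=\sum_{|J|=h}\frac{\partial A_n}{\partial u_{s,J}}(\theta)\,\eta^J.$$
Then (N2) holds at $s$ if $\sigma$ has rank $r$ over $\mathbb R(\eta)$, because the top-order part of a linear relation among the rows would give a nonzero polynomial row annihilating $\sigma$. For a single equation, it therefore suffices that $A_n$ depend effectively at $\theta$ on one of its highest-order variables at each extreme site.

**Theorem A.** *Let $\theta$ be a nondegenerate formal solution of (2), and consider any point or contact symmetry.*

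1. *If $s-s'\in\Lambda$, then $\xi_s(\theta)=\xi_{s'}(\theta)$.*
2. *Assume one of the following:*

   *(a) $|S|\ge3$;*

   *(b) $r=1$, the field is a point field, and for each $n$ some $\partial A_n/\partial u^\alpha_{s,J}$ with $|J|\ge1$ is nonzero at $\theta$.*

   *Then the Taylor series of $\xi_s$ at $\theta$ involves only $x$, and depends only on $s$ modulo $\Lambda$.*
3. *Conversely, if (2) does not contain $x^1$ explicitly, then $c(n)\partial_{x^1}$ is a symmetry for every $\Lambda$-periodic function $c$.*

Suppose that each $\xi_s$ is defined on the product of a fixed connected $x$-domain and a connected domain for its other arguments. Then part 2 gives the global statement
$$\xi_s=\xi_s(x),\qquad \xi_{s+K}=\xi_s\quad(K\in\Lambda)$$
in either of two situations:

* the $\xi_s$ are analytic and one nondegenerate formal solution exists;
* the $\xi_s$ are smooth and the nondegenerate formal solutions project onto a dense subset of each of their domains.

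In these situations, if $|S|\ge3$, every contact symmetry is a point symmetry.

By the Smith normal form, $\Lambda\ne\mathbb Z^m$ means exactly that, after a lattice transformation, (2) lives on a proper sublattice $r_1\mathbb Z\times\dots\times r_m\mathbb Z$. This is the definition of a partitioned equation in [PH]. So, under the above hypotheses, **every point symmetry of a non-partitioned equation is synchronous.**

Theorem A applies, for instance, to the implicit equation $\dot u_{n+1}-\dot u_n=\sin(u_{n+1}+u_n)$ and to the discrete nonlinear Schrödinger system in [PH]. In both, every formal solution is nondegenerate.

### Systems in solved form

A system is in **solved form** if the $u^\alpha_{s,J}$ are divided into *principal* coordinates $U$ and *parametric* coordinates $W$, with the following property. Locally, the equations and their total derivatives generate the same ideal as a family $U-\omega_U$, with one member for each $U$, where $\omega_U$ depends only on $x$ and parametric coordinates. Then $x$ and the $W$ are free coordinates on the space $\mathcal E$ of formal solutions.

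The standard example is a **Kovalevskaya system**
$$D_t^{\rho_\alpha}u_n^\alpha=f_n^\alpha\qquad(t=x^1,\ \rho_\alpha\ge1),\tag{3}$$
in which $f_n$ contains each $u_s^\beta$ with fewer than $\rho_\beta$ derivatives in $t$.

We say that $Z=\zeta\cdot D$ **has nontrivial integrals** if, on some open subset of $\mathcal E$, there are functions $I_1,\dots,I_h$ of finitely many coordinates such that
$$ZI_j=0,\qquad dI_1\wedge\dots\wedge dI_h\ne0,\qquad \operatorname{rank}(D_iI_j)<h.$$
Thus the $I_j$ are independent on $\mathcal E$, but become dependent on every solution. For $p=1$ and $\zeta\neq0$, this says that there is a nonconstant first integral involving finitely many sites. For nonzero $\zeta=\zeta(x)$, it says that $Z$ has an integral that is not a function of $x$ alone.

**Theorem B.** *Consider an analytic system in solved form and an analytic point or contact symmetry, near a formal solution. Let $U$ be a principal coordinate at the site $n$. Suppose that $\omega_U$ depends on a parametric coordinate at a site $s$, and that $\xi_s\not\equiv\xi_n$ on $\mathcal E$.*

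1. *There is a site $s'$ with $\xi_{s'}\not\equiv\xi_s$ on $\mathcal E$ such that $(\xi_{s'}-\xi_s)\cdot D$ has nontrivial integrals.*
2. *If $p=1$, then near generic points $\omega_U$ is a function of $x$, of parametric coordinates at sites $k$ with $\xi_k\equiv\xi_n$ on $\mathcal E$, and of finitely many first integrals.*

So, in the absence of such integrals, the system splits into independent subsystems on the level sets of $s\mapsto\xi_s$. For $p=1$, different level sets can interact only through constants of motion.

For a point symmetry of (3), an identity $\xi_s\equiv\xi_n$ with $s\ne n$ forces both sides to depend only on $x$. Hence, if an analytic Kovalevskaya system has a connected coupling graph and no such integrals, all its analytic point symmetries are synchronous.

The next criterion does not need analyticity.

**Theorem C.** *Suppose that, for some $K>0$ in a translation-invariant total order, each $f_n$ in (3) involves only sites $\le n+K$, and contains no derivatives of $u_{n+K}$. Suppose that each $\det(\partial f_n/\partial u_{n+K})$ has nonzero Taylor series at a formal solution $\theta$. Consider any point symmetry. If the Taylor series of $f_n$ involves a site $s\ne n$, then $\xi_s$ and $\xi_n$ have the same Taylor series at $\theta$, and it involves only $x$.*

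This contains [LWY, Thms. 3.1–3.4], after reversing the order if necessary and making a linear change of $x,y$ for the third class. It uses every shift that occurs, not only the extreme ones. For example, for
$$\dot u_n=u_n(u_{n+2}+u_{n+1}-u_{n-1}-u_{n-2}),$$
[LWY, Thm. 3.2] gives period two, whereas Theorem C gives synchrony.

### Variational symmetries

For a Lagrangian $L$ with densities $L_k$, $k\in\mathbb Z^m$, the Euler–Lagrange expressions are
$$E_n^\alpha(L)=\sum_{k,J}(-D)_J\frac{\partial L_k}{\partial u^\alpha_{n,J}}.$$
A field is **variational** if $E_n(XL)=0$ for all $n$. Equivalently, $XL$ is a differential-difference divergence [PH, Thm. 2.1]. Let $H_{ns}$ be the Fréchet derivative of $E_n(L)$ with respect to $u_s$.

**Theorem D.** *Let $L$ be any smooth Lagrangian, and consider variational point or contact symmetries.*

1. *Near any point of jet space at which $H_{ns}\neq0$, with $n\ne s$, we have $\xi_n=\xi_s$, and both depend only on $x$.*

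*Now assume that each $H_{ns}$ is either identically zero or nonzero on a dense subset of jet space. Join $n$ to $s$ in the second case.*

2. *These symmetries are the direct product of those supported on the individual components of the resulting graph. On each component with more than one site, $\xi$ is a single function of $x$. If $L$ does not contain $x^1$, then $c(n)\partial_{x^1}$ is variational if and only if $c$ is constant on components.*
3. *Suppose that every component is infinite. Then every family of such symmetries that is linear homogeneous in finitely many shifts and derivatives of arbitrary functions $g(x,n)$ has $\xi=0$.*

Part 3 says that, for such Lagrangians, the point gauge symmetries in Noether's second theorem [PH, Thm. 4.1] never move $x$.

## 3. A separation lemma

### The linearized system

Fix a formal solution $\theta$. Let $\mathcal O$ be the ring of power series centred at $\theta$, each involving finitely many coordinates. We use convergent series for Theorem B. Otherwise we use formal series, and replace smooth functions by their Taylor series.

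Call the system *regular at $\theta$* if the ideal of germs generated by all the $D_JA$ has a generating family $\{G_\lambda\}$ whose differentials at $\theta$ are linearly independent. Systems in solved form are regular. Section 4 shows that (N2) also implies regularity. We assume regularity throughout this section.

Let $\mathfrak p\subset\mathcal O$ be the ideal generated by the $D_JA$. Its elements vanish at $\theta$, and it is stable under each $D_i$.

The ideal $\mathfrak p$ is prime. Indeed, if $fg\in\mathfrak p$, then $fg$ lies in the ideal generated by finitely many $G_\lambda$ in a ring of series in finitely many variables. These $G_\lambda$ are part of a coordinate system, so they generate a prime ideal.

The ideal $\mathfrak p$ is also stable under $X$. Near $\theta$, the function $XA$ vanishes on the zero set of finitely many $G_\lambda$. So $XA\in\mathfrak p$ by Hadamard's lemma, and $XD_JA=D_JXA\in\mathfrak p$.

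Therefore $X,D_1,\dots,D_p$ are commuting derivations of the field $\mathbb F=\operatorname{Frac}(\mathcal O/\mathfrak p)$. We regard each $\xi_s$ as an element of $\mathbb F^p$. Let
$$\mathcal D=\mathbb F[D_1,\dots,D_p]\ \subset\ \widehat{\mathcal D}=\mathbb F[X,D_1,\dots,D_p]$$
be the corresponding skew polynomial rings. Principal symbols multiply, so both rings are domains.

Let $\Phi$ be the $\mathbb F$-vector space with basis $e^\alpha_{s,J}$. For $g\in\mathcal O$ put
$$\delta g=\sum \frac{\partial g}{\partial u^\alpha_{s,J}}\,e^\alpha_{s,J}\in\Phi .$$
Let $D_i$ and $X$ act on $\Phi$ by the Leibniz rule and
$$D_ie^\alpha_{s,J}=e^\alpha_{s,J+1_i},\qquad Xe^\alpha_{s,J}=\delta(D_JQ_s^\alpha).$$
By the chain rule, $\delta$ commutes with $D_i$ and $X$. It follows that these operators commute with one another on $\Phi$, so $\Phi$ is a $\widehat{\mathcal D}$-module.

We have $\Phi=\bigoplus_s\Phi_s$, where $\Phi_s$ is the free $\mathcal D$-module on $e^1_{s,0},\dots,e^q_{s,0}$. The *support* of an element of $\Phi$ is the set of sites at which it has a nonzero component. Finally, put
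$$N=\operatorname{span}_{\mathbb F}\delta(\mathfrak p)=\sum_A\mathcal D\,\delta A,\qquad M=\Phi/N.$$
Both are $\widehat{\mathcal D}$-modules.

### Finite elements

Let $\mathfrak g=\mathbb FX+\sum_i\mathbb FD_i\subset\widehat{\mathcal D}$. For $Y\in\mathfrak g$, an element $w$ of a $\widehat{\mathcal D}$-module is **$Y$-finite** if $w,Yw,Y^2w,\dots$ span a finite-dimensional space over $\mathbb F$. Equivalently, $w$ is killed by a monic polynomial $Y^h+a_{h-1}Y^{h-1}+\dots+a_0$ with coefficients in $\mathbb F$. Sums of $Y$-finite elements are $Y$-finite.

**Lemma 1.** *The module $\Phi_s$ is stable under $X$, and all its elements are $(X+\xi_s\cdot D)$-finite.*

*Proof.* Put $Y=X+\xi_s\cdot D$. By (1), $Ye^\alpha_{s,0}$ is an $\mathbb F$-linear combination of the $e^\beta_{s,0}$. Also $[Y,D_j]=-(D_j\xi_s)\cdot D$. By induction on $h$, the operator $Y$ preserves the finite-dimensional span of the $e^\alpha_{s,J}$ with $|J|\le h$. Both assertions follow. ∎

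We use Gabber's theorem [G] in the following form. Let $\mathcal U$ be a positively filtered ring such that $\operatorname{gr}\mathcal U$ is a commutative Noetherian $\mathbb Q$-algebra. Then, for every left ideal $\mathfrak a$, the radical of $\operatorname{gr}\mathfrak a$ is closed under the Poisson bracket induced by the commutator.

The next proof adapts Fernando's argument [F] for locally finite elements of Lie algebras.

**Lemma 2.** *Let $Y,Y'\in\mathfrak g$. If $w$ is both $Y$-finite and $Y'$-finite, then it is $(Y'-Y)$-finite.*

*Proof.* Let $\mathfrak h\subset\mathfrak g$ be the $\mathbb F$-span of $Y$, $Y'$ and their iterated commutators. It is finite-dimensional over $\mathbb F$. It is closed under commutators, because
$$[aZ,bZ']=ab[Z,Z']+aZ(b)Z'-bZ'(a)Z.$$
Let $\mathcal U\subset\widehat{\mathcal D}$ be the subring generated by $\mathbb F$ and $\mathfrak h$, filtered by the number of factors from $\mathfrak h$. Then $\operatorname{gr}\mathcal U$ is commutative, and is generated over $\mathbb F$ by the symbols of a basis of $\mathfrak h$. In particular it is Noetherian.

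Let $\mathfrak a$ be the annihilator of $w$ in $\mathcal U$. By hypothesis, the radical of $\operatorname{gr}\mathfrak a$ contains the symbols of $Y$ and $Y'$. By Gabber's theorem it contains the symbols of all their iterated commutators, and hence those of all elements of $\mathfrak h$. So $\operatorname{gr}\mathcal U/\operatorname{gr}\mathfrak a$ is finite-dimensional over $\mathbb F$, and therefore so is $\mathcal Uw$. This space contains $w$ and is stable under $Y'-Y$. ∎

**Lemma 3 (separation).** *Let $0\neq\nu\in N$. Let $c_0,\dots,c_l\in\mathbb F^p$ be the distinct values of $\xi_s$ on its support, listed in any order. Write $\nu=\nu_0+\dots+\nu_l$, where $\nu_j$ is supported on the sites with $\xi_s=c_j$. Then there are monic polynomials $P_j$ in $Z_j=(c_j-c_0)\cdot D$ such that*
$$P_1P_2\cdots P_l\,\nu_0\in N.$$
*In particular, $P\nu_0\in N$ for some nonzero $P\in\mathcal D$.*

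*Proof.* Let $V_j$ be the image in $M$ of the sum of the $\Phi_s$ with $\xi_s=c_j$. By Lemma 1, $V_j$ is a $\widehat{\mathcal D}$-submodule, and its elements are $Y_j$-finite, where $Y_j=X+c_j\cdot D$.

The image $w_l$ of $\nu_0$ lies in $V_0\cap(V_1+\dots+V_l)$. Suppose that $j\geq1$ and $w_j\in V_0\cap(V_1+\dots+V_j)$. In $M/(V_1+\dots+V_{j-1})$, the image of $w_j$ is both $Y_0$-finite and $Y_j$-finite. By Lemma 2 it is $Z_j$-finite. So there is a monic polynomial $P_j$ in $Z_j$ with
$$w_{j-1}:=P_jw_j\in V_0\cap(V_1+\dots+V_{j-1}).$$
After $l$ steps we reach $w_0=0$. Each $Z_j$ is nonzero and $\mathcal D$ is a domain, so $P=P_1\cdots P_l\ne0$. ∎

## 4. Proof of Theorem A

**Regularity.** Suppose that there is a nontrivial linear relation among the differentials of the $D_JA_k^a$ at $\theta$. Take the greatest $k$ that occurs. No equation with smaller index involves the site $k+K_+$. The component of the relation at that site contradicts (N2). So the system is regular.

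The rows in (N2) are also independent over $\mathbb F$, since a minor that is nonzero at $\theta$ does not lie in $\mathfrak p$.

**Lemma 4.** *Let $0\ne\nu\in N$ be supported in $n+S$. Then $\nu=B\,\delta A_n$ for a row $B\in\mathcal D^{1\times r}$. Moreover, the support of $\nu$ contains both $n+K_-$ and $n+K_+$.*

*Proof.* Write $\nu=\sum_kB_k\,\delta A_k$. Let $k_-$ and $k_+$ be the least and greatest indices with $B_k\ne0$. Only the term $k=k_+$ contributes at the site $k_++K_+$, and its contribution is nonzero by (N2). Likewise $\nu$ has a nonzero component at $k_-+K_-$. Both sites lie in $n+S$, so $k_+\le n\le k_-$. Hence $k_-=k_+=n$. ∎

**Part 1.** Let $s\in n+S$, and suppose that $\xi_s\ne\xi_{n+K_+}$ in $\mathbb F^p$. By (N1), $s$ lies in the support of $\nu=\delta A_n^a$ for some $a$. Apply Lemma 3 with $c_0=\xi_s$. Then $\nu_0\ne0$, and $P\nu_0\in N$ for some nonzero $P\in\mathcal D$.

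Since $\Phi$ is free over the domain $\mathcal D$, we have $P\nu_0\ne0$. But $P\nu_0$ is supported in $n+S$ and has no component at $n+K_+$. This contradicts Lemma 4.

Thus $s\mapsto\xi_s\in\mathbb F^p$ is constant on every translate of $S$. Consequently
$$\xi^i_s-\xi^i_{s'}\in\mathfrak p\qquad\text{whenever } s-s'\in\Lambda.\tag{4}$$
Evaluating at $\theta$ proves part 1.

**Part 2(a).** Take $K\in S\setminus\{K_-,K_+\}$. Put $s=n+K$, and let $s'$ be either of the sites $n+K_\pm$. Let $\mathfrak p_0$ be the set of series in $\mathfrak p$ that involve only $x$ and jet coordinates at $s$ and $s'$.

For $g\in\mathfrak p_0$, the element $\delta g\in N$ is supported in $\{s,s'\}$, which omits one extreme site of $n+S$. By Lemma 4, $\delta g=0$. This says that every derivative of $g$ with respect to a coordinate $u^\alpha_{k,J}$ lies in $\mathfrak p_0$. The same is then true of
$$\frac{\partial g}{\partial x^i}=D_ig-\sum u^\alpha_{k,J+1_i}\frac{\partial g}{\partial u^\alpha_{k,J}}.$$
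So $\mathfrak p_0$ is closed under all partial derivatives, and all its elements vanish at $\theta$. Hence $\mathfrak p_0=0$.

By (4), $\xi_s=\xi_{s'}$ as series. The only variables they share are the $x^i$, so both involve only $x$. Varying $n$, $K$ and the sign proves the assertion.

**Part 2(b).** Take distinct $s,s'\in n+S$. Now let $\mathfrak p_0$ consist of the series in $\mathfrak p$ that involve only $x,u_s,u_{s'}$. For $g\in\mathfrak p_0$, Lemma 4 gives $\delta g=B\,\delta A_n$ with $B\in\mathcal D$.

The left side contains only basis vectors with $J=0$, whereas $\delta A_n$ has order at least one. Orders add under multiplication by a nonzero element of $\mathcal D$, so $B=0$. Thus $\delta g=0$, and we finish as in case (a).

**Part 3.** The function $c$ takes a single value $\gamma_n$ on $n+S$. Hence $XA_n=-\gamma_nD_1A_n$. ∎

## 5. Proofs of Theorems B and C

For a system in solved form, $\mathcal O/\mathfrak p$ is the ring of series in $x$ and the parametric coordinates. The space $N$ is spanned by the elements $\delta U-\delta\omega_U$. Therefore the $\delta W$, with $W$ parametric, form a basis of $M$.

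Suppose that $U$ is at the site $n$, that $\omega_U$ involves the site $s$, and that $\xi_s\ne\xi_n$ in $\mathbb F^p$. Apply Lemma 3 to $\nu=\delta\omega_U-\delta U$, with $c_0=\xi_s$. The image of $\nu_0$ in $M$ is
$$w=\sum_{W\text{ at sites with }\xi=\xi_s}\frac{\partial\omega_U}{\partial W}\,\delta W,$$
and it satisfies
$$w\ne0,\qquad P_1\cdots P_l\,w=0.\tag{5}$$

### Proof of Theorem C

We show that $M$ is torsion-free over $\mathcal D$. Write (3) as $A_n=0$. For a finite set $F\subset\mathbb Z^m$, let $N_F$ be the $\mathcal D$-submodule generated by the $\delta A_n^\alpha$ with $n\in F$.

The matrices $\partial f_n/\partial u_{n+K}$ are invertible over $\mathbb F$. So $N_F$ has generators
$$e^\alpha_{n+K,0}+(\text{terms at sites}<n+K),\qquad n\in F,\quad 1\le\alpha\le q.$$
Together with the $e^\alpha_{k,0}$ for $k\notin F+K$, these arise from the standard $\mathcal D$-basis of $\Phi$ by a unitriangular change. Thus $\Phi/N_F$ is free. If $Pv\in N$ with $P\ne0$, then $Pv\in N_F$ for some $F$, and so $v\in N_F\subset N$.

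Hence (5) is impossible, and $\xi_s=\xi_n$ in $\mathbb F^p$ whenever $f_n$ involves $s$. The coordinates $u_s$ and $u_n$ are parametric, so this is an equality of series. Both sides therefore involve only $x$. ∎

### From finite forms to integrals

Now work in the analytic category. Let $y_j$ be the free coordinates on $\mathcal E$, and put $\Omega=\bigoplus_j\mathbb F\,dy_j$. A vector field $Z$ with coefficients in $\mathbb F$ acts on $\Omega$ by the Lie derivative. "Generic" means outside a closed nowhere dense set near $\theta$, in the finitely many coordinates involved.

The next lemma is an analogue of the integrability of autonomous one-forms in control theory [AMP]. We prove it in our setting.

**Lemma 5.** *Let $w\in\Omega$ be $Z$-finite, with $w(Z)=0$. Then, near generic points, $w=\sum_j a_j\,dI_j$, where the $dI_j$ are independent and $ZI_j=0$.*

*Proof.* The skew polynomial ring $R=\mathbb F[Z]$ is a left and right principal ideal domain. So every finitely generated $R$-module is the direct sum of a free module and its torsion submodule, and the latter is finite-dimensional over $\mathbb F$ [J, Ch. 3].

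Let $V\subset\Omega$ be the $R$-module generated by the finitely many $dy_j$ that occur in $w$. Let $T$ be its torsion submodule. Then $w\in T$, and $\bar V=V/T$ is free. Put $\bar\Omega=\Omega/T$.

*Step 1: $dT\subset\Omega\wedge T$.* Define
$$\kappa:T\to{\textstyle\bigwedge^2}\bar\Omega=\big({\textstyle\bigwedge^2}\Omega\big)/(\Omega\wedge T),\qquad \kappa(\tau)=[d\tau].$$
This map is $\mathbb F$-linear and commutes with $Z$. Its image therefore consists of torsion elements.

The space $V$ is spanned by the exact forms $d(Z^ky_j)$, so $dV\subset\Omega\wedge V$. Hence the image of $\kappa$ lies in $\bar\Omega\wedge\bar V$. It suffices to show that this module is torsion-free.

For any $R$-module $C$, the module $C\otimes_{\mathbb F}\bar V$, with $Z$ acting by the Leibniz rule, is torsion-free. To see this, let $b_i$ be an $R$-basis of $\bar V$. A nonzero element has a unique expression
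$$\sum_i\sum_{k\le h}c_{ik}\otimes Z^kb_i,\qquad\text{with some } c_{ih}\ne0.$$
Applying a monic polynomial of degree $h'$ gives the nonzero top part $\sum_ic_{ih}\otimes Z^{h+h'}b_i$.

Now consider the exact sequence of $R$-modules
$$0\to{\textstyle\bigwedge^2}\bar V\to\bar\Omega\wedge\bar V\to(\bar\Omega/\bar V)\otimes\bar V\to0.$$
The first term embeds in $\bar V\otimes\bar V$. So both outer terms are torsion-free, and therefore the middle one is too. Thus $\kappa=0$.

*Step 2: integration.* A basis of $T$ involves finitely many coordinates. By Step 1 and the Frobenius theorem, near generic points $T$ is spanned by independent differentials $dz_1,\dots,dz_h$. Since $T$ is $Z$-stable, each $d(Zz_i)$ lies in their span. So locally $Zz_i=G_i(z)$ for some functions $G_i$.

If $G\equiv0$, take $I_j=z_j$. Otherwise straighten the field $\sum G_i\partial_{z_i}$ near a point where it is nonzero, so that $Zz_1=1$ and $Zz_j=0$ for $j\ge2$. Writing $w=\sum a_j\,dz_j$, we get $a_1=w(Z)=0$. Then $z_2,\dots,z_h$ are the required integrals. ∎

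### Proof of Theorem B

Embed $M$ in $\Omega$ by
$$\delta W\mapsto dW-\sum_i(D_iW)\,dx^i.$$
The image consists of forms that annihilate all the $D_i$, and the action of $D_i$ on $M$ becomes the Lie derivative. By Cartan's formula, $\mathcal L_{\zeta\cdot D}=\sum_i\zeta^i\mathcal L_{D_i}$ on such forms. So the two actions of any $Z=\zeta\cdot D$ on $M$ agree.

For part 1, apply $P_l,P_{l-1},\dots$ successively to $w$ in (5), and let $w'$ be the last nonzero element obtained (possibly $w$ itself). Then $w'$ is $Z_j$-finite for some $j$, where $Z_j=(\xi_{s'}-\xi_s)\cdot D\ne0$ for some site $s'$. Also $w'(Z_j)=0$.

Lemma 5 gives $w'=\sum_k a_k\,dI_k$, with independent $dI_k$ and $Z_jI_k=0$. The vector $(a_k)$ is nonzero at generic points, and
$$\sum_ka_kD_iI_k=w'(D_i)=0\qquad\text{for all } i.$$
This is the required rank condition.

For part 2, let $p=1$. Then $\mathcal D=\mathbb F[D]$, and torsion elements are $D$-finite. Summing (5) over the values of $\xi$ other than $\xi_n$ shows that
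$$\tilde w=\sum_{W\text{ at sites with }\xi\ne\xi_n}\frac{\partial\omega_U}{\partial W}\,\delta W$$
is $D$-finite. By Lemma 5, $\tilde w$ is a combination of the differentials of finitely many first integrals $I_k$.

Hence $d\omega_U$ lies in the span of $dx$, the $dI_k$, and finitely many $dW$ at sites with $\xi=\xi_n$. Near generic points this family has constant rank. There $\omega_U$ is a function of $x$, the $I_k$ and those $W$. ∎

## 6. Proof of Theorem D

Write $E_n=E_n(L)$. For an ordinary differential Lagrangian $\mathcal L$ one has the standard identity [O, §5.3]
$$E(X\mathcal L)=X(E\mathcal L)+\ell^\dagger(E\mathcal L),$$
where $\ell$ is the Fréchet derivative of $Q$ and $\dagger$ denotes the formal adjoint.

Apply it to the finite sum of those $L_k$ that involve the site $n$. Since each $Q_s$ involves only the site $s$, the omitted terms contribute to neither side at $n$. So the field is variational if and only if
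$$XE_n+\ell_n^\dagger E_n=0\qquad\text{for every }n.\tag{6}$$

**Part 1.** Take the Fréchet derivative of (6) with respect to $u_s$, where $s\ne n$. The coefficients of $\ell_n^\dagger$ do not involve the site $s$, so
$$X(H_{ns})+H_{ns}\circ\ell_s+\ell_n^\dagger\circ H_{ns}=0.\tag{7}$$
Here $X$ acts on the coefficients of $H_{ns}$.

Work on the open set where $\xi_n\ne\xi_s$. Suppose that $H_{ns}$ has order at most $h$ there, and let $\sigma_h(\eta)$ be its symbol of degree $h$. The operator $X(H_{ns})$ also has order at most $h$. By (1), the part of (7) of order $h+1$ is
$$\big((\xi_n-\xi_s)\cdot\eta\big)\,\sigma_h(\eta)=0.$$
Hence $\sigma_h=0$. Descending induction on $h$ shows that $H_{ns}=0$ on this open set.

So $\xi_n=\xi_s$ near any point where $H_{ns}\ne0$. Jet coordinates at different sites are independent, so both sides depend only on $x$ there.

**Part 2.** By density and continuity, $\xi_n=\xi_s$ everywhere when $n$ and $s$ are joined. Condition (6) at $n$ involves only the $Q_s$ in the component of $n$, which gives the product decomposition. If $L$ does not contain $x^1$, then $\partial_{x^1}$ is variational. The last assertion follows.

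**Part 3.** If $g$ is supported on finitely many sites, then $\xi_s=0$ for all but finitely many $s$. The components are infinite, so part 2 gives $\xi_s=0$ for all $s$. For general $g$, each $\xi_s$ depends on $g$ at only finitely many sites. Setting $g=0$ at the other sites shows that $\xi_s=0$. ∎

## 7. Sharpness

**A non-partitioned system with non-synchronous point symmetries.** For $\psi_n(t)\in\mathbb C\cong\mathbb R^2$, consider
$$\dot\psi_n=i\big(|\psi_{n-1}|^2+|\psi_{n+1}|^2\big)\psi_n.\tag{8}$$
This is the Euler–Lagrange system of
$$L_n=\operatorname{Im}(\bar\psi_n\dot\psi_n)-|\psi_n|^2|\psi_{n+1}|^2.$$
It has $S=\{-1,0,1\}$, so it is not partitioned. Each $|\psi_n|^2$ is a first integral, and the general solution is
$$\psi_n=c_n\exp\!\big(i(|c_{n-1}|^2+|c_{n+1}|^2)t\big).$$

For arbitrary smooth real functions $g_n$, the maps
$$(t,n,\psi)\longmapsto\big(t+\varepsilon g_n(|\psi|^2),\,n,\,\psi\big)$$
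change only the phases of the $c_n$. They form a one-parameter group taking solutions to solutions, with $\xi_n=g_n(|\psi_n|^2)$.

On solutions, the characteristic is $-ig_n\,(|\psi_{n-1}|^2+|\psi_{n+1}|^2)\psi_n$. Comparing coefficients of $|\psi_{n+1}|^2$ shows that it agrees with the characteristic of a synchronous point field only if all the $g_n$ are the same constant.

So the integrals in Theorem B do permit new symmetries, and (N2) cannot be dropped from Theorem A. Theorem D shows that these non-synchronous symmetries are not variational.

**Both extreme sites are needed in (N2).** The system $\dot\psi_n=i|\psi_{n-1}|^2\psi_n$ has the same symmetries. At solutions with all $\psi_n\neq0$ it satisfies (N1), and it satisfies (N2) at $K_+=0$.

**The alternatives in Theorem A(2) are needed.** The two-point equation $u_{n+1}=u_n$ contains no derivative, and admits every field $\xi(x,u)\partial_x$. The two-point equation $\dot u_{n+1}=\dot u_n$ admits every contact symmetry $Q_n=h(\dot u_n)$.

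**Integrals are necessary but not sufficient.** The equation $\dot u_{n+1}=\dot u_n$ has the first integrals $u_{n+1}-u_n$. Nevertheless, all its point symmetries are synchronous by Theorem A.
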